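\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tp}{top}

\title{Unique factorization for skew Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible supersymmetric skew Schur polynomials, over every field and for every positive number of even and of odd variables.
As a consequence, we extend Rajan's unique factorization theorem for tensor products to skew Schur modules of $\gl(m|n)$.
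We also show that the analogous statement for $\GL_k$ is false for every $k \ge 3$, although it holds for skew staircases.
\end{abstract}

\maketitle

\section{Introduction}
A theorem of Rajan \cite{rajan1} says that a tensor product of nontrivial finite-dimensional irreducible representations of a complex simple Lie algebra determines its factors up to order. In type $A$, it allows one to recover Schur polynomials in $k$ variables from their product, up to powers of $x_1 \cdots x_k$. Chan and Pak \cite{cp} recently pointed out, in their work on equality conditions for Schur positive inequalities, that no extension of this theorem to skew shapes is known.

In this paper, we obtain such an extension for the Lie superalgebras $\gl(m|n)$ with $m,n \ge 1$. It comes from a complete answer to the question of when a {\it supersymmetric skew Schur polynomial} is irreducible. Apart from one trivial case, this happens exactly when the shape is connected and contains no $m \times n$ rectangle.

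For $\GL_k$ we show that the direct extension is false. For each $k \ge 3$ we find four connected shapes whose modules admit no nontrivial tensor decomposition, and which give two different factorizations of the same module. We do prove unique factorization for {\it skew staircases} with short enough columns. We do not determine all shapes for which it holds for $\GL_k$; see \textsection\,\ref{sec:concl}.

Irreducibility of Schur functions has been studied in two settings. In infinitely many variables, Schur functions are irreducible by a theorem of Farahat \cite{farahat}, and Reiner, Shaw, and van Willigenburg \cite{rsw, brw} extended this to connected skew shapes. Their argument uses the fact that the largest entry of the Jacobi--Trudi matrix is an independent variable in which the determinant is linear. This is no longer true for long shapes in a fixed number of variables. In finitely many variables, straight shapes were treated by Dvornicich and Zannier \cite{dz}, and characters of simple Lie algebras by Rajan \cite{rajan2}. For Lie superalgebras, Berele and Regev \cite{br} factored the characters of typical polynomial modules, and Das and Pattanayak \cite{dp} studied unique factorization for tensor products of typical modules.

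The advantage of the supersymmetric setting is the cancellation property at $x_i = -y_j$, which passes to all factors of a polynomial that does not vanish there. Each factor then has to contribute a zero to the highest degree part in the two variables $x_i, y_j$. For a connected shape this part is given by the first ribbon of a border decomposition, as in \cite{lasp, hg}, and a ribbon has only one such zero. The number of variables that we need therefore depends on the thickness of the shape and not on its length.

\subsection{Structure of the paper}
\begin{itemize}
    \item In \textsection\,\ref{sec:prelim} we fix notation and recall supersymmetric skew Schur polynomials and their modules.
    \item In \textsection\,\ref{sec:super} we state the irreducibility criterion and the unique factorization theorem for $\gl(m|n)$.
    \item In \textsection\,\ref{sec:ordinary} we state the negative and positive results for $\GL_k$.
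    \item In \textsection\,\ref{sec:proofs} we prove the theorems of \textsection\,\ref{sec:super} and \textsection\,\ref{sec:ordinary}.
    \item In \textsection\,\ref{sec:special} we give three consequences, one of them for dual stable Grothendieck polynomials.
    \item In \textsection\,\ref{sec:concl} we describe what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Variables}
We write $\x_m = (x_1, \ldots, x_m)$ and $\y_n = (y_1, \ldots, y_n)$, where $\x_0$ and $\y_0$ are empty. Leading monomials are taken in the lexicographic order with $x_1 > \cdots > x_m > y_1 > \cdots > y_n$. Throughout, $K$ is an arbitrary field.

\subsection{Shapes}
A {\it shape} is a skew Young diagram $D = \lambda/\mu$, drawn in English notation, and $|D|$ is its number of cells. Shapes are {\it convex}: if $(i,j), (i',j') \in D$ with $i \le i'$ and $j \le j'$, then $D$ contains the rectangle with these two corners. An $m \times n$ rectangle has $m$ rows and $n$ columns.

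A shape is {\it connected} if it is nonempty and edgewise connected. Equivalently, the contents $j - i$ of its cells form a nonempty interval of integers. A {\it ribbon} is a connected shape with no $2 \times 2$ rectangle. We write $C(a,b,c)$ for the ribbon with three columns of lengths $a,b,c$, read from left to right.

Let $\delta_N = (N, N-1, \ldots, 1)$, with $\delta_0 = \delta_{-1} = \varnothing$. A {\it skew staircase} is a shape $\delta_N/\mu$ with $N \ge 1$ and $\mu \subseteq \delta_{N-2}$. Every skew staircase is connected.

\subsection{Supersymmetric skew Schur polynomials}
We recall some standard facts from \cite[\textsection\,I.5, Ex.~23]{macdonald} and \cite{br}. For a symmetric function $f$, let $f(\x_m/\y_n)$ be its image under the ring homomorphism given by
$$
\sum_{r \ge 0} h_r t^r \longmapsto \frac{\prod_{j = 1}^n (1 + y_j t)}{\prod_{i = 1}^m (1 - x_i t)}.
$$
This polynomial is symmetric in $\x_m$ and in $\y_n$. For $m,n \ge 1$ it has the {\it cancellation property}
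\begin{equation}\label{eq:cancel}
f(\x_m/\y_n)\big|_{y_n = -x_m} = f(\x_{m-1}/\y_{n-1}).
\end{equation}
As in \cite{stem}, a polynomial is called {\it supersymmetric} if it is symmetric in $\x_m$ and in $\y_n$, and becomes independent of $x_m$ after the substitution $y_n = -x_m$.

The polynomial $s_D(\x_m/\y_n)$ is the generating function for {\it bitableaux} of shape $D$. These are fillings of $D$ by the letters $1 < \cdots < m < 1' < \cdots < n'$ which weakly increase along rows and down columns, with no unprimed letter repeated in a column and no primed letter repeated in a row. The letters $i$ and $j'$ have weights $x_i$ and $y_j$. For $n = 0$ we get the ordinary skew Schur polynomial $s_D(\x_m)$.

The function $s_D$ is the product of the functions of the connected components of $D$. For any splitting of the variables into two groups, we have the {\it branching rule}
\begin{equation}\label{eq:branch}
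s_{\lambda/\mu}(X, X' / Y, Y') = \sum_{\mu \subseteq \kappa \subseteq \lambda} s_{\kappa/\mu}(X/Y)\, s_{\lambda/\kappa}(X'/Y').
\end{equation}

\subsection{Skew Schur modules}
Let $V = \mathbb{C}^{m|n}$, and let $\Sch_D V$ be the result of applying the skew Schur functor of shape $D$ to $V$. It is a $\gl(m|n)$-module with character $s_D(\x_m/\y_n)$. Finite direct sums of submodules of tensor powers of $V$ are semisimple and are determined by their characters \cite{br}. Thus, an isomorphism between tensor products of skew Schur modules amounts to an identity between products of their characters. The same holds for the $\GL_k$-modules $\Sch_D \mathbb{C}^k$.

A rational $\GL_k$-module of dimension greater than one is called {\it prime} if it is not a tensor product of two rational modules of dimension greater than one.

\section{Factorization in the supersymmetric case}\label{sec:super}
In this section $m,n \ge 1$. The polynomial $s_D(\x_m/\y_n)$ vanishes exactly when $D$ contains an $(m+1) \times (n+1)$ rectangle (Lemma~\ref{lem:nonzero}). The remaining shapes are of two types.

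\begin{definition}[Thin and critical shapes]
A shape is {\it thin} if it contains no $m \times n$ rectangle. It is {\it critical} if it contains an $m \times n$ rectangle but no $(m+1) \times (n+1)$ rectangle.
\end{definition}

For straight shapes, these two types give the atypical and the typical polynomial modules, respectively.

\begin{theorem}[Irreducibility criterion]\label{thm:irr}
Let $D$ be a nonempty shape which is thin or critical.
\begin{enumerate}
    \item The polynomial $s_D(\x_m/\y_n)$ is irreducible in $K[\x_m, \y_n]$ if and only if $D$ is connected and thin, or $m = n = |D| = 1$.
    \item It is irreducible in the ring of supersymmetric polynomials over $K$ if and only if $D$ is connected.
\end{enumerate}
\end{theorem}

Our extension of Rajan's theorem is the following.

\begin{theorem}[Unique factorization for $\gl(m|n)$]\label{thm:uf}
Let $V = \mathbb{C}^{m|n}$, and let $D_1, \ldots, D_r$ and $E_1, \ldots, E_s$ be connected shapes such that
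$$
\Sch_{D_1} V \otimes \cdots \otimes \Sch_{D_r} V \;\cong\; \Sch_{E_1} V \otimes \cdots \otimes \Sch_{E_s} V \;\ne\; 0.
$$
Then $r = s$. Moreover, the shapes $E_i$ can be renumbered so that $D_i$ is thin if and only if $E_i$ is thin, and $\Sch_{D_i} V \cong \Sch_{E_i} V$ whenever they are thin.
\end{theorem}

In particular, a tensor product of modules of thin connected shapes determines all of its factors. The next example shows that critical factors are not determined, for any $m$ and $n$.

\begin{example}\label{ex:critical}
Let $R$ be the $m \times n$ rectangle. Let $R_1$, $R_2$ and $R_{12}$ be obtained by adding one cell to its first row, to its first column, and to both. Put $\Pi = \prod_{i,j}(x_i + y_j)$. By the factorization formula of Berele and Regev \cite{br}, the characters of $R, R_1, R_2, R_{12}$ are
$$
\Pi, \qquad \Pi\, e_1(\x_m), \qquad \Pi\, e_1(\y_n), \qquad \Pi\, e_1(\x_m)\, e_1(\y_n).
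$$
Hence $\Sch_{R_1} V \otimes \Sch_{R_2} V \cong \Sch_{R} V \otimes \Sch_{R_{12}} V$.
\end{example}

\section{Factorization in the ordinary case}\label{sec:ordinary}
With too few variables, a connected shape can have the same polynomial as a disconnected one. For instance, the ribbon with two columns of length $c$ has polynomial $e_c^2$ when $k < 2c$. It is therefore natural to ask for unique factorization only among prime modules. Even this fails.

\begin{theorem}[Failure of unique factorization for $\GL_k$]\label{thm:fail}
Let $1 \le a < b$ and $a + b \le k < 2a + b$, and put $V = \mathbb{C}^k$. Then
$$
\Sch_{C(a,b,a)} V \otimes \Lambda^b V \;\cong\; \Sch_{C(b,a,b)} V \otimes \Lambda^a V.
$$
All four factors are prime, and no two of them are isomorphic, even after tensoring with a power of the determinant.
\end{theorem}

Taking $a = 1$ and $b = k-1$ gives a counterexample for every $k \ge 3$. More generally, suppose that $c + 1 \le k \le 3c - 3$. Then $b = c$ and $a = \min(k - c, c - 1)$ give a counterexample in which all columns have length at most $c$.

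\begin{example}
For $V = \mathbb{C}^3$ we obtain
$$
\Sch_{(3,2)/(1)} V \otimes \Lambda^2 V \;\cong\; \Sch_{(3,3,1)/(2)} V \otimes V.
$$
Both sides have character $e_1 e_2 (e_1 e_2 - 2e_3)$ and dimension $21 \cdot 3$.
\end{example}

Skew staircases, on the other hand, behave as in the supersymmetric case.

\begin{theorem}[Skew staircases]\label{thm:stair}
Let $k \ge 3$.
\begin{enumerate}
    \item Let $D$ be a skew staircase whose longest column has length $c \le k$. Then $s_D(\x_k)$ is irreducible in $K[\x_k]$ if and only if $k \ge c + 2$.
    \item Suppose that two nonzero tensor products of modules $\Sch_D \mathbb{C}^k$ of skew staircases are isomorphic. Then they have the same number of factors. The factors whose columns all have length at most $k - 2$ are the same on both sides, up to order and isomorphism.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}
\subsection{Summary of proofs}
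In \textsection\,\ref{subsec:order} we attach to a polynomial and a pair of its variables a nonnegative integer, which is additive under multiplication. For polynomials with a cancellation property, this integer bounds the number of factors (Lemmas~\ref{lem:order}, \ref{lem:graph}), and it identifies factors inside a product (Lemma~\ref{lem:recover}).

In \textsection\,\ref{subsec:ribbon} we use the border ribbon to show that the integer equals one for every connected thin or critical shape (Lemma~\ref{lem:ribbon}). Theorems~\ref{thm:irr} and \ref{thm:uf} follow in \textsection\,\ref{subsec:superproofs}.

In \textsection\,\ref{subsec:ordproofs} we prove Theorem~\ref{thm:stair} in the same way, with a zigzag ribbon and two even variables. Theorem~\ref{thm:fail} is proved by a computation in the character ring.

\subsection{Cancellation order}\label{subsec:order}
Let $\mathbf{z}$ be a finite set of at least two variables, and let $u,v \in \mathbf{z}$ be distinct.

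\begin{definition}
For a nonzero $F \in K[\mathbf{z}]$, let $\tp_{u,v}(F)$ be the sum of the terms of $F$ with the largest total degree in $u$ and $v$. The {\it cancellation order} $\nu_{u,v}(F)$ is the largest $d$ such that $(u+v)^d$ divides $\tp_{u,v}(F)$.
\end{definition}

Since $K[\mathbf{z}]$ is a domain, $\tp_{u,v}$ is multiplicative. Since $u + v$ is a prime element, we get
\begin{equation}\label{eq:additive}
\nu_{u,v}(FG) = \nu_{u,v}(F) + \nu_{u,v}(G).
\end{equation}

\begin{lemma}\label{lem:order}
Suppose that $A \in K[\mathbf{z}]$ involves at least one of $u,v$, and that $A|_{v = -u}$ does not depend on $u$. Then $\nu_{u,v}(A) \ge 1$, and $A$ involves both $u$ and $v$.
\end{lemma}
\begin{proof}
Let $d \ge 1$ be the total degree of $A$ in $u,v$. The part of $A|_{v = -u}$ of degree $d$ in $u$ is $\tp_{u,v}(A)|_{v = -u}$, and by assumption it is zero. Hence $u + v$ divides $\tp_{u,v}(A)$. A nonzero multiple of $u+v$ involves both variables.
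\end{proof}

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a connected graph with vertex set $\mathbf{z}$, and let $F \in K[\mathbf{z}]$. Suppose that for every edge $\{u,v\}$ of $\Gamma$:
\begin{enumerate}
    \item[(a)] $F|_{v = -u}$ is nonzero and does not depend on $u$;
    \item[(b)] $\nu_{u,v}(F) = 1$.
\end{enumerate}
Then $F$ is irreducible.
\end{lemma}
\begin{proof}
By (b), $F$ is not constant. Write $F = A_1 \cdots A_t$ with irreducible factors, possibly repeated, and fix an edge $\{u,v\}$. By (a), the product of the polynomials $A_i|_{v = -u}$ is nonzero and has degree zero in $u$. So each of them has degree zero in $u$.

By Lemma~\ref{lem:order}, every $A_i$ which involves $u$ or $v$ has $\nu_{u,v}(A_i) \ge 1$ and involves both variables. All other $A_i$ have $\nu_{u,v}(A_i) = 0$. By (b) and \eqref{eq:additive}, there is exactly one index $i$ such that $A_i$ involves $u$ or $v$.

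Thus each variable occurs in exactly one of the factors, and adjacent variables occur in the same factor. As $\Gamma$ is connected, one factor contains all the variables and the others contain none. Hence $t = 1$.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $F_1, \ldots, F_r \in K[\mathbf{z}]$ be nonzero with $\nu_{u,v}(F_i) = 1$. Suppose that each $F_i$ which is not divisible by $u + v$ is irreducible. Then the product $F = F_1 \cdots F_r$ determines $r$. It also determines, up to scalars, the multiset of those $F_i$ which are not divisible by $u+v$.
\end{lemma}
\begin{proof}
By \eqref{eq:additive} we have $r = \nu_{u,v}(F)$. If $F_i = (u+v) G_i$, then $\nu_{u,v}(G_i) = 0$, so every irreducible factor of $G_i$ has cancellation order zero. The required multiset therefore consists of the irreducible factors of $F$ which have cancellation order one and are not scalar multiples of $u + v$.
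\end{proof}

\subsection{The border ribbon}\label{subsec:ribbon}
The following nonvanishing criterion is standard. We include the proof because we need it in every characteristic.

\begin{lemma}\label{lem:nonzero}
Let $m,n \ge 0$. If $D$ contains an $(m+1) \times (n+1)$ rectangle, then $s_D(\x_m/\y_n) = 0$. Otherwise $s_D(\x_m/\y_n)$ has leading coefficient $1$, and so it is nonzero over every field.
\end{lemma}
\begin{proof}
Suppose that a bitableau contains an $(m+1) \times (n+1)$ rectangle. The left column of the rectangle cannot consist of unprimed letters only, so its bottom entry is primed. The bottom row then consists of $n+1$ distinct primed letters, which is impossible.

Now suppose that $D$ has no such rectangle. Fill each column from the top with $1, 2, \ldots, m$, stopping earlier if the column ends. The unfilled cells are the cells $(i,j) \in D$ with $(i - m, j) \in D$. By convexity, each row has at most $n$ of them. Fill them from the left with $1', 2', \ldots$. The result is a bitableau.

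In any bitableau, the letter $1$ can occur only at the tops of columns. So the exponent of $x_1$ is largest only when all these cells contain $1$. After removing them, the same reasoning applies to $2, \ldots, m$ in turn. It then applies to $1', \ldots, n'$, with left ends of rows in place of tops of columns. Hence the bitableau constructed above is the only one whose weight is the leading monomial.
\end{proof}

\begin{lemma}\label{lem:ribbon}
Let $m,n \ge 1$, and let $D$ be a connected shape which is thin or critical. Then, over every field,
$$
\nu_{x_i, y_j}\big(s_D(\x_m/\y_n)\big) = 1 \qquad \text{for all } i,j.
$$
\end{lemma}
\begin{proof}
By symmetry it is enough to consider $u = x_m$ and $v = y_n$. Write $D = \lambda/\mu$ and let
$$
\theta = \{(i,j) \in D : (i-1, j-1) \notin D\}.
$$
By convexity, a cell of $D$ lying weakly above and weakly to the left of a cell of $\theta$ is again in $\theta$. So $\theta = \kappa_0/\mu$ for a partition $\kappa_0 \subseteq \lambda$. The shape $\theta$ has exactly one cell of each content that occurs in $D$. As $D$ is connected, $\theta$ is a ribbon.

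By \eqref{eq:branch},
$$
s_D(\x_m/\y_n) = \sum_{\kappa} s_{\kappa/\mu}(u/v)\, s_{\lambda/\kappa}(\x_{m-1}/\y_{n-1}),
$$
and the term indexed by $\kappa$ is homogeneous of degree $|\kappa/\mu|$ in $u,v$. If $\kappa \not\subseteq \kappa_0$, then $\kappa/\mu$ contains a $2 \times 2$ rectangle and the term vanishes. It follows that
\begin{equation}\label{eq:top}
\tp_{u,v}\big(s_D(\x_m/\y_n)\big) = s_{\theta}(u/v)\, s_{D \setminus \theta}(\x_{m-1}/\y_{n-1}),
\end{equation}
provided that the right-hand side is nonzero.

Suppose that $D \setminus \theta$ contains an $m \times n$ rectangle with top left cell $(i,j)$. Then $(i-1,j-1) \in D$, so $D$ contains an $(m+1) \times (n+1)$ rectangle, contrary to our assumption. By Lemma~\ref{lem:nonzero}, the second factor in \eqref{eq:top} is therefore nonzero. It does not involve $u$ or $v$.

To compute the first factor, consider a bitableau of shape $\theta$ in the letters $1 < 1'$. Every cell other than the top right one has either a right neighbor or an upper neighbor in $\theta$, but not both. In the first case its entry must be $1$, and in the second case it must be $1'$. Both entries are allowed in the top right cell. If $\theta$ has $p$ columns and $q$ rows, we get
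$$
s_\theta(u/v) = u^{p-1} v^{q-1} (u + v).
$$
So \eqref{eq:top} holds, and its right-hand side is divisible by $u + v$ exactly once.
\end{proof}

\subsection{Supersymmetric polynomials}\label{subsec:superproofs}
\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $F = s_D(\x_m/\y_n)$, which is nonzero by Lemma~\ref{lem:nonzero}. If $D$ is not connected, then $F$ is a product of at least two supersymmetric polynomials of positive degree, so it is reducible in both rings. From now on assume that $D$ is connected.

(1) Suppose that $D$ is thin. We apply Lemma~\ref{lem:graph} to the complete bipartite graph with parts $\x_m$ and $\y_n$. By \eqref{eq:cancel} and Lemma~\ref{lem:nonzero},
$$
F|_{y_n = -x_m} = s_D(\x_{m-1}/\y_{n-1}) \ne 0.
$$
By symmetry, condition (a) holds for every edge. Condition (b) is Lemma~\ref{lem:ribbon}. Hence $F$ is irreducible.

Suppose that $D$ is critical. Then $s_D(\x_{m-1}/\y_{n-1}) = 0$, so $x_m + y_n$ divides $F$. Therefore $F$ is irreducible exactly when its degree $|D|$ equals $1$. A single cell is critical exactly when $m = n = 1$.

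(2) Let $A$ be a nonconstant supersymmetric polynomial. By symmetry it involves $x_m$ or $y_n$, so $\nu_{x_m, y_n}(A) \ge 1$ by Lemma~\ref{lem:order}. Since $\nu_{x_m, y_n}(F) = 1$, equation \eqref{eq:additive} shows that $F$ is not a product of two such polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uf}]
Taking characters, we have
$$
\prod_{i = 1}^r s_{D_i}(\x_m/\y_n) = \prod_{i = 1}^s s_{E_i}(\x_m/\y_n) \ne 0.
$$
In particular, each shape is thin or critical. Put $u = x_m$ and $v = y_n$. Every factor has cancellation order one by Lemma~\ref{lem:ribbon}. By \eqref{eq:cancel} and Lemma~\ref{lem:nonzero}, a factor is divisible by $u + v$ exactly when its shape is critical. The factors of thin shape are irreducible by Theorem~\ref{thm:irr}.

Lemma~\ref{lem:recover} now gives $r = s$, and it matches the thin factors on the two sides up to scalars. The scalars equal $1$, because all leading coefficients equal $1$. The matched modules have equal characters, so they are isomorphic.
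\end{proof}

\subsection{Ordinary polynomials}\label{subsec:ordproofs}
\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Let $D = \delta_N/\mu$ be a skew staircase with longest column of length $c \le k$. Put $F = s_D(\x_k)$, $u = x_{k-1}$ and $v = x_k$.

We first recall why $F$ has a cancellation property. All hook lengths of $\delta_N$ are odd. By the Murnaghan--Nakayama rule, $s_{\delta_N}$ is therefore a polynomial over $\mathbb{Q}$ in the odd power sums $p_1, p_3, \ldots$. Skewing by $s_\mu$ is a constant coefficient differential operator in the power sums \cite[\textsection\,I.5, Ex.~3]{macdonald}, so $s_D$ is also a polynomial in the odd power sums. Hence
\begin{equation}\label{eq:staircancel}
F|_{v = -u} = s_D(\x_{k-2}).
\end{equation}
Both sides have integer coefficients, so this identity holds over $K$. By Lemma~\ref{lem:nonzero}, its right-hand side is nonzero exactly when $k \ge c + 2$.

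Next we compute the cancellation order. By \eqref{eq:branch},
$$
F = \sum_{\kappa} s_{\kappa/\mu}(\x_{k-2})\, s_{\delta_N/\kappa}(u,v).
$$
A term vanishes unless all columns of $\delta_N/\kappa$ have length at most $2$, that is, unless $\kappa \supseteq \delta_{N-2}$. The zigzag ribbon $\delta_N/\delta_{N-2}$ has $N - 1$ columns of length $2$, followed by one column of length $1$. In a semistandard tableau with two letters, the long columns are forced and the last cell can contain either letter. Thus the term with $\kappa = \delta_{N-2}$ is
$$
(uv)^{N-1} (u + v)\, s_{\delta_{N-2}/\mu}(\x_{k-2}).
$$
It is nonzero by Lemma~\ref{lem:nonzero}, since the columns of $\delta_{N-2}/\mu$ have length at most $k - 2$. So it equals $\tp_{u,v}(F)$, and $\nu_{u,v}(F) = 1$. By symmetry, the same is true for every pair of variables.

If $k \ge c + 2$, then $F$ is irreducible by Lemma~\ref{lem:graph}, applied to the complete graph on $\x_k$. If $k \le c + 1$, then \eqref{eq:staircancel} and symmetry show that $F$ is divisible by $\prod_{i < j}(x_i + x_j)$, which has at least three factors. This proves (1). Part (2) follows from Lemma~\ref{lem:recover} in the same way as Theorem~\ref{thm:uf}.
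\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
The character ring of rational $\GL_k$-modules is
$$
\mathcal{R} = \mathbb{Z}[e_1, \ldots, e_{k-1}, e_k^{\pm 1}].
$$
It is a unique factorization domain whose units are the elements $\pm e_k^j$. The dual Jacobi--Trudi formula gives
\begin{equation}\label{eq:three}
s_{C(a,b,c)} = e_a e_b e_c - e_{a+b} e_c - e_a e_{b+c} + e_{a+b+c}.
\end{equation}
Put $T = e_a e_b - 2 e_{a+b}$. Since $k < 2a + b < a + 2b$, we have
$$
s_{C(a,b,a)}(\x_k) = e_a T, \qquad s_{C(b,a,b)}(\x_k) = e_b T.
$$
So both tensor products have character $e_a e_b T$, and they are isomorphic.

As $a < b < k$, the elements $e_a$ and $e_b$ are nonassociate primes of $\mathcal{R}$. The element $T$ has degree one in $e_a$, and its coefficients $e_b$ and $-2e_{a+b}$ are coprime. Hence $T$ is prime too, and it is not associate to $e_a$ or $e_b$. The four characters $e_a, e_b, e_a T, e_b T$ are therefore pairwise nonassociate. This shows that no two of the modules differ by a power of the determinant.

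A module of dimension greater than one has a nonunit character, so $\Lambda^a V$ and $\Lambda^b V$ are prime. If one of the other two modules were not prime, then one of its tensor factors would have character $\pm e_k^j\, T$. By the Pieri rule,
$$
T = \sum_{i = 1}^{a} s_{(2^i,\, 1^{a + b - 2i})} - s_{(1^{a+b})}.
$$
Since $a + b \le k$, the Schur polynomials in this sum are distinct irreducible characters. Their coefficients have both signs, so $\pm e_k^j\, T$ is not the character of a module.
\end{proof}

\section{Some special cases}\label{sec:special}
\subsection{One odd variable}
For $n = 1$, a shape is thin exactly when its columns are shorter than $m$. So a single odd variable removes the obstruction found in Theorem~\ref{thm:fail}.

\begin{corollary}
Let $D$ be a connected shape with $|D| \ge 2$ whose longest column has length $c$, and let $k \ge 1$. Then $s_D(\x_k / y_1)$ is irreducible over $K$ if and only if $k \ge c + 1$.
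\end{corollary}

\subsection{Infinitely many variables}
We also obtain the irreducibility theorem of \cite{rsw, brw} over an arbitrary field.

\begin{corollary}
If $D$ is connected, then $s_D$ is irreducible in $K[h_1, h_2, \ldots]$.
\end{corollary}
\begin{proof}
Choose $m,n$ so that $D$ is thin. The factors in a nontrivial factorization of $s_D$ are homogeneous of positive degree. Their images in $K[\x_m, \y_n]$ are nonzero and have the same degrees, which contradicts Theorem~\ref{thm:irr}.
\end{proof}

\subsection{Dual stable Grothendieck polynomials}
The dual stable Grothendieck polynomial $g_D$ of Lam and Pylyavskyy \cite{lp} is a symmetric function whose homogeneous part of highest degree is $s_D$. A polynomial is irreducible whenever its part of highest degree is irreducible, so Theorem~\ref{thm:irr} gives the following.

\begin{corollary}
If $m,n \ge 1$ and $D$ is connected and thin, then $g_D(\x_m/\y_n)$ is irreducible over $K$.
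\end{corollary}

\section{Concluding remarks and open questions}\label{sec:concl}
\subsection{General shapes for $\GL_k$}
Let $D$ be a connected shape whose columns have length at most $c$. We do not know whether $s_D(\x_k)$ is irreducible as soon as $k$ exceeds a bound depending only on $c$. By \eqref{eq:three}, we have $s_{C(c,c,c)}(\x_k) = e_c(e_c^2 - 2e_{2c})$ for $c \le k < 3c$, so at least $3c$ variables are needed. Are $3c$ variables always enough? If so, Rajan's theorem would extend to skew shapes in that range, and the counterexamples of Theorem~\ref{thm:fail}, which reach $k = 3c - 3$, would be nearly optimal.

\subsection{Critical shapes}
Theorem~\ref{thm:uf} reduces every identity between nonzero products of supersymmetric skew Schur polynomials to equalities between single thin shapes and an identity involving critical shapes only. It remains to describe the identities of the second kind, of which Example~\ref{ex:critical} is the simplest.

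\subsection{Recovering the shapes}
Our theorems recover the modules in a tensor product, and not their shapes. Different shapes can have the same skew Schur function, and the conjectural classification of these coincidences by McNamara and van Willigenburg \cite{mw} is not addressed here.

\begin{thebibliography}{99}

\bibitem{brw} F.~Barekat, V.~Reiner, S.~van Willigenburg, Corrigendum to ``Coincidences among skew Schur functions'', {\it Adv. Math.} 220 (2009).

\bibitem{br} A.~Berele, A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, {\it Adv. Math.} 64 (1987), 118--175.

\bibitem{cp} S.~H.~Chan, I.~Pak, Equality conditions for correlation inequalities, arXiv:2607.06275 (2026).

\bibitem{dp} A.~Das, S.~Pattanayak, On tensor products of representations of Lie superalgebras, preprint (2024).

\bibitem{dz} R.~Dvornicich, U.~Zannier, Newton functions generating symmetric fields and irreducibility of Schur polynomials, {\it Adv. Math.} 222 (2009), 1982--2003.

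\bibitem{farahat} H.~K.~Farahat, On Schur functions, {\it Proc. London Math. Soc.} (3) 8 (1958), 621--630.

\bibitem{hg} A.~M.~Hamel, I.~P.~Goulden, Planar decompositions of tableaux and Schur function determinants, {\it European J. Combin.} 16 (1995), 461--477.

\bibitem{lp} T.~Lam, P.~Pylyavskyy, Combinatorial Hopf algebras and $K$-homology of Grassmannians, {\it Int. Math. Res. Not.} (2007), rnm125.

\bibitem{lasp} A.~Lascoux, P.~Pragacz, Ribbon Schur functions, {\it European J. Combin.} 9 (1988), 561--574.

\bibitem{macdonald} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{mw} P.~R.~W.~McNamara, S.~van Willigenburg, Towards a combinatorial classification of skew Schur functions, {\it Trans. Amer. Math. Soc.} 361 (2009), 4437--4470.

\bibitem{rajan1} C.~S.~Rajan, Unique decomposition of tensor products of irreducible representations of simple algebraic groups, {\it Ann. of Math.} 160 (2004), 683--704.

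\bibitem{rajan2} C.~S.~Rajan, On the irreducibility of irreducible characters of simple Lie algebras, {\it Trans. Amer. Math. Soc.} 366 (2014), 6443--6481.

\bibitem{rsw} V.~Reiner, K.~M.~Shaw, S.~van Willigenburg, Coincidences among skew Schur functions, {\it Adv. Math.} 216 (2007), 118--152.

\bibitem{stem} J.~R.~Stembridge, A characterization of supersymmetric polynomials, {\it J. Algebra} 95 (1985), 439--444.

\end{thebibliography}

\end{document}
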